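\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\CR}{\mathit{CR}}
\newcommand{\SADH}{\operatorname{SADH}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Shrinking discs at CR singularities]{Shrinking discs at CR singularities: necessary and sufficient conditions for extension and approximation}
\author{Claude}
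\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in terms of analytic discs, when the functions holomorphic near a possibly CR singular submanifold extend to a fixed neighborhood of a point, and when they satisfy the Baouendi--Tr\`eves theorem there. In particular, the sufficient condition for extension found by Lebl, Noell, and Ravisankar is also necessary, and the iteration in it is never needed. The main tool is a converse of the Kontinuit\"atssatz along a prescribed path. We also compute the shrinking disc hull of every compact weighted homogeneous set, give a second-order criterion for extension, and construct a real-algebraic submanifold on which fixed-neighborhood approximation fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^n$ be a real submanifold, and let $\CR_H(M)$ be the class of functions on $M$ that are locally restrictions of holomorphic functions. Each such function extends to some neighborhood of a given point $q\in M$, and near $q$ it is a uniform limit of polynomials. When the neighborhoods can be chosen independently of the function, one speaks of the \emph{fixed-neighborhood extension property} and the \emph{fixed-neighborhood approximation property}. On a CR submanifold of class $C^2$ the second property always holds, by the theorem of Baouendi and Tr\`eves \cite{BT}. That theorem does not apply at a CR singular point.

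Lebl, Noell, and Ravisankar \cite{Cartan,LNR} approached these properties through the \emph{shrinking approximate disc hull} $\SADH_q(M)$. It is formed by the centers of discs that are approximately attached to $M$ and shrink to $q$, the centers approaching $q$ monotonically. They proved that $\CR_H(M)$ has the fixed-neighborhood extension property if this hull is a neighborhood of $q$. More generally, it is enough to reach a neighborhood by finitely many suitably restricted iterations \cite[Theorem 4.5]{LNR}. This hypothesis is their \emph{iterated SADH condition}.

We turn that theorem into a characterization. If $M$ is generic at its CR points, then fixed-neighborhood extension holds if and only if $\SADH_q(M)$ itself is a neighborhood of $q$. All the iterates already lie in this first hull. We also give a necessary and sufficient condition of the same kind for fixed-neighborhood approximation. See Section~\ref{sec:main} for the statements and Section~\ref{sec:results} for the proofs.

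For the converse one has to produce discs from functions. The closest earlier result is due to J\"oricke \cite{Joricke}, who described the envelope of holomorphy of a domain in a Stein surface as a set of classes of immersed discs. In particular, each point of the envelope is reached by one application of the Kontinuit\"atssatz. Her equivalence relation is generated by homotopies in which the center moves, whereas we need to prescribe the whole path of centers. Homotopies with fixed center were studied by L\'arusson and Poletsky \cite{LP}, who left open whether the resulting quotient space is Hausdorff. In Section~\ref{sec:envelope} we show, for discs in $\C^n$ and every $n$, that the component of the quotient containing the constants is Hausdorff and equals the envelope of holomorphy. The proof uses Poletsky's method \cite{Poletsky} and Oka's theorem, and it does not rely on \cite{Joricke}.

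We then decide the two properties in several situations. For a compact weighted homogeneous set, $\SADH_0$ is the polynomial hull (Theorem~\ref{thm:homog}). Approximately attached discs were known to fill the polynomial hull of a connected circular compact set \cite{DF}, and they need not do so for a general connected compact set \cite{Porten}. In Section~\ref{sec:stable} we obtain fixed-neighborhood extension in codimension two from a condition on the quadratic terms alone. It covers every higher-order perturbation of the manifold $w=\bar z_1z_2$ treated in \cite[Theorem 8.1]{LNR}. For large hulls at degenerate singularities of surfaces in $\C^2$, see \cite{GKM,Wiegerinck}.

Finally, fixed-neighborhood approximation holds for $\CR_H$ on every real-analytic manifold for which it is examined in \cite{LNR}, and we prove it for all bounded weighted homogeneous manifolds that are generic at CR points. One might expect real-analyticity to be enough. Section~\ref{sec:example} gives a real-algebraic counterexample.

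\section{Traced paths and hulls}\label{sec:main}

Submanifolds are embedded and of class at least $C^1$. For a set $X\subset\C^n$, we write $\sO(X)$ for the functions holomorphic on some open set containing $X$. For a compact set $K$, we write $\widehat K$ for its polynomial hull and $P(K)$ for the uniform closure on $K$ of the holomorphic polynomials.

\begin{defn}[\cite{LNR}]
The class $\CR_H(M)$ has the \emph{fixed-neighborhood extension property at $q$} if there is an open set $U\ni q$ in $\C^n$ such that each $f\in\CR_H(M)$ agrees on $U\cap M$ with a member of $\sO(U)$. It has the \emph{fixed-neighborhood approximation property at $q$} if $\CR_H(M)|_K\subset P(K)$ for some compact neighborhood $K$ of $q$ in $M$.
\end{defn}

Suppose $M$ is generic at every CR point. The CR points are dense, so a holomorphic germ at a point of $M$ is determined by its restriction to $M$. Local extensions therefore patch, and $\CR_H(M)=\sO(M)|_M$; see \cite[Lemma 2.4]{LNR}.

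Let $\D$ be the unit disc and $\T=\partial\D$. An \emph{analytic disc} is a continuous map $\varphi\colon\overline\D\to\C^n$ that is holomorphic in $\D$, and its \emph{center} is $\varphi(0)$. The analytic discs form a Banach space $\sA$ under the uniform norm. We identify points with constant discs. For an open set $G\subset\C^n$, put
\[
\sA(G)=\{\varphi\in\sA:\varphi(\T)\subset G\}.
\]

\begin{defn}
Let $q\in X\subset\C^n$, and let $\gamma\colon[0,1]\to\C^n$ be a path with $\gamma(0)=q$.
\begin{enumerate}[(i)]
\item The path $\gamma$ is \emph{traced from} an open set $G$ if there is a path $\varphi_t$ in $\sA(G)$ with $\varphi_0\equiv q$ and $\varphi_t(0)=\gamma(t)$. If also $\varphi_1\equiv q$, it is traced \emph{by a closed family}.
\item The path $\gamma$ is \emph{increasing} if $\|\gamma(t)-q\|$ is strictly increasing. The set $\SADH_q(X)$ consists of $q$ and all $z$ such that, for every open $G\supset X$, some increasing path from $q$ to $z$ is traced from $G$.
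\item A family $\sY$ of increasing paths from $q$ is \emph{admissible} if it is compact in the uniform norm, and if for $\gamma_1,\gamma_2\in\sY$ the equality $\gamma_1(t_1)=\gamma_2(t_2)$ implies $\gamma_1([0,t_1])=\gamma_2([0,t_2])$.
\item Put $X_0=X$. Sets $X_1,\dots,X_k$ are \emph{SADH iterates of $X$ at $q$} if each $X_j$ is the union of an admissible family of paths traced from every open neighborhood of $X_{j-1}$. The \emph{iterated SADH condition} says that some SADH iterate is a neighborhood of $q$ in $\C^n$.
\end{enumerate}
\end{defn}

Items (ii)--(iv) come from \cite[Definitions 3.3 and 3.4]{LNR}, where $G$ runs over the $\epsilon$-neighborhoods of $X$. For compact $X$ this makes no difference. For noncompact $X$ the Kontinuit\"atssatz calls for all neighborhoods, since a function in $\sO(X)$ need not be defined on any $\epsilon$-neighborhood. The necessity statements below hold a fortiori with $\epsilon$-neighborhoods.

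\begin{thm}\label{thm:main}
Let $M\subset\C^n$ be a $C^1$ submanifold that is generic at every CR point, and let $q\in M$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\CR_H(M)$ has the fixed-neighborhood extension property at $q$.
\item There is a ball $B$ centered at $q$ such that every path in $B$ starting at $q$ is traced from every open neighborhood of $M$.
\item $M$ satisfies the iterated SADH condition at $q$.
\item Every point of $\C^n$ near $q$ lies in some SADH iterate of $M$ at $q$.
\item $\SADH_q(M)$ is a neighborhood of $q$ in $\C^n$.
\end{enumerate}
The equivalence holds for an arbitrary set $M\ni q$ if \textup{(i)} is replaced by:
\begin{enumerate}
\item[(i$'$)] There is a ball $B$ centered at $q$ to which the germ at $q$ of every $f\in\sO(M)$ extends.
\end{enumerate}
\end{thm}

The implication (iii)$\Rightarrow$(i) is \cite[Theorem 4.5]{LNR}, and (v)$\Rightarrow$(i) is \cite[Corollary 4.4]{LNR}. The converses are new. They show that (v) is also necessary for fixed-neighborhood extension of any larger class of CR functions. Some hypothesis such as genericity is needed for (i)$\Rightarrow$(v), as a complex line in $\C^2$ shows.

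\begin{thm}\label{thm:approx}
Let $q\in K\subset X\subset\C^n$, with $K$ compact and connected. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sO(X)|_K\subset P(K)$.
\item For every open $G\supset X$ there is an open $W\supset\widehat K$ such that every loop in $W$ based at $q$ is traced from $G$ by a closed family.
\end{enumerate}
Hence, if $X=M$ is a submanifold that is generic at every CR point, then $\CR_H(M)$ has the fixed-neighborhood approximation property at $q$ if and only if \textup{(ii)} holds for some connected compact neighborhood $K$ of $q$ in $M$.
\end{thm}

\section{Discs and the envelope of holomorphy}\label{sec:envelope}

A \emph{Riemann domain} is a connected Hausdorff space $R$ with a local homeomorphism $\pi\colon R\to\C^n$. Let $d_R(x)$ be the supremum of the radii of the balls centered at $\pi(x)$ over which $\pi$ has a continuous section through $x$. Oka's theorem \cite{Oka} (see also \cite{JP}) says that $R$ is Stein if $-\log d_R$ is plurisubharmonic.

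We use the following standard facts about a Stein manifold \cite{GR}. It embeds properly in some $\C^N$. In particular, holomorphic functions separate points, and on any sequence without cluster points some holomorphic function is unbounded. Every nonzero continuous homomorphism from its algebra of holomorphic functions to $\C$ is a point evaluation. Finitely many holomorphic functions without common zeros generate the unit ideal.

Fix a connected open set $G\subset\C^n$. Let $\sD$ be the component of the open set $\sA(G)$ that contains the constant discs. As in \cite{LP}, a \emph{center-homotopy} is a path in $\sA(G)$ along which the center is constant. We write $\varphi\sim\psi$ if such a path joins $\varphi$ to $\psi$. Give $R=\sD/{\sim}$ the quotient topology, and put $\pi([\varphi])=\varphi(0)$. We regard $G$ as a subset of $R$ by means of the constant discs.

\begin{thm}\label{thm:envelope}
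The pair $(R,\pi)$ is a Stein Riemann domain, and every $f\in\sO(G)$ extends holomorphically to $R$. That is, $R$ is the envelope of holomorphy of $G$.
\end{thm}

The case $G=\C^n$ is trivial, so assume $G\ne\C^n$. Let $d_G$ be the distance to $\C^n\setminus G$, and let $\sigma$ be normalized arc length on $\T$. For $\varphi\in\sA(G)$ define
\[
r(\varphi)=\min_{\T}d_G\circ\varphi,\qquad
J(\varphi)=-\int_\T\log d_G\circ\varphi\,d\sigma .
\]
Both functions are continuous. The ball of radius $r(\varphi)$ about $\varphi$ is a convex subset of $\sA(G)$, so any two discs in it with the same center are center-homotopic. For any disc $\varphi$, write $\varphi^{[N]}(\zeta)=\varphi(\zeta^N)$. The proof of the theorem takes four lemmas.

\begin{lemma}\label{lem:power}
If $\varphi\in\sD$ and $N\ge1$, then $\varphi\sim\varphi^{[N]}$.
\end{lemma}

\begin{proof}
Take a path $\varphi_s$ in $\sA(G)$ from $\varphi_0=\varphi$ to a constant $\varphi_1$. After replacing it by a Bernstein polynomial, we may assume that $s\mapsto\varphi_s$ is a polynomial with coefficients in $\sA$. Then $\varphi_s\in\sA(G)$ for all $s$ in a bounded convex open set $S\subset\C$ containing $[0,1]$. Let $\kappa\colon\D\to S$ be a Riemann map with $\kappa(0)=0$, and put $y(\zeta)=\kappa(\kappa^{-1}(1)\zeta)$. Thus $y(\overline\D)\subset S$, $y(0)=0$, and $y(1)=1$.

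For an analytic disc $b\colon\overline\D\to\overline\D$ with $b(0)=0$, define
\[
\Theta_b(\zeta)=\varphi_{y(\zeta)}\bigl(b(\zeta)\bigr).
\]
This is an analytic disc with center $\varphi(0)$, and it depends continuously on $b$. If $|b|=1$ on $\T$, then replacing $y$ by $ty$, $0\le t\le1$, shows that $\Theta_b\sim\varphi\circ b$.

Since $\varphi_1$ is constant, there is an open arc $I\subset\T$ containing $1$ such that $\varphi_{y(\zeta)}(\overline\D)\subset G$ for $\zeta\in I$. By compactness, there is then an $\eta>0$ such that $\Theta_b\in\sA(G)$ whenever $|b(\zeta)-\zeta|<\eta$ on $\T\setminus I$. The set of such $b$ is convex. It contains the identity, and for $a<1$ close to $1$ it contains
\[
b_a(\zeta)=\zeta\Bigl(\frac{a-\zeta}{1-a\zeta}\Bigr)^{N-1}.
\]
Hence $\varphi\sim\Theta_{\mathrm{id}}\sim\Theta_{b_a}\sim\varphi\circ b_a$. Finally, decreasing $a$ to $0$ and then rotating joins $b_a$ to $\zeta^N$ through Blaschke products vanishing at $0$.
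\end{proof}

The next lemma is the usual approximate Riemann--Hilbert construction of \cite{Poletsky}, with a parameter. The use of Fej\'er means follows \cite{LP}.

\begin{lemma}\label{lem:RH}
Let $h_s\in\sA$ and $E_{s,\zeta}\in\sA$ depend continuously on $s\in[s_0,s_1]$ and $\zeta\in\T$. Suppose that $E_{s,\zeta}(0)=0$ and that $F_{s,\zeta}=h_s(\zeta)+E_{s,\zeta}$ lies in $\sA(G)$. For each $\epsilon>0$ there are $N\geq 1$ and a path $\psi_s$ in $\sA(G)$ such that:
\begin{enumerate}[(i)]
\item $\psi_s(0)=h_s(0)$ for all $s$.
\item $\psi_s=h_s+E_{s,1}^{[N]}$ for each $s$ at which $E_{s,\zeta}$ is independent of $\zeta$.
\item $J(\psi_{s_1})<\int_\T J(F_{s_1,\zeta})\,d\sigma(\zeta)+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundaries of the discs $F_{s,\zeta}$ fill a compact set $L\subset G$. Choose $\eta>0$ so that moving a point of $L$ by less than $\eta$ keeps it in $G$ and changes $\log d_G$ by less than $\epsilon/2$. By uniform continuity, for large $m$ the Fej\'er mean $\sum_{|k|\le m}\zeta^kc_{k,s}$ of the $\sA$-valued function $\zeta\mapsto E_{s,\zeta}$ is within $\eta$ of $E_{s,\zeta}$ for all $s$ and $\zeta$. The coefficients $c_{k,s}\in\sA$ are continuous in $s$ and vanish at $0$. So for $N>m$,
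\[
\psi_s(\zeta)=h_s(\zeta)+\sum_{|k|\le m}\zeta^kc_{k,s}(\zeta^N)
\]
is a path of analytic discs satisfying (i) and (ii). On $\T$ we have $\|\psi_s(\zeta)-F_{s,\zeta}(\zeta^N)\|<\eta$, and hence $\psi_s\in\sA(G)$.

For a continuous function $\Phi$ on $\T^2$, the integral $\int\Phi(\zeta,\zeta^N)\,d\sigma$ tends to $\iint\Phi\,d\sigma\,d\sigma$ as $N\to\infty$, as one checks on monomials. Taking $\Phi(\zeta,\xi)=-\log d_G(F_{s_1,\zeta}(\xi))$ gives (iii) for large $N$.
\end{proof}

A given center-homotopy may pass very close to $\partial G$, so it cannot simply be translated. The following lemma gets around this by moving only those parts of the boundary that have room to move.

\begin{lemma}\label{lem:sep}
Suppose $\alpha,\beta\in\sD$ have the same center $p$, and $v\in\C^n$ satisfies $5\|v\|<\min\{r(\alpha),r(\beta)\}$. If $\alpha+v\sim\beta+v$, then $\alpha\sim\beta$. Moreover, $(R,\pi)$ is a Riemann domain, and $v\mapsto[\alpha+v]$ is a local parametrization at $[\alpha]$.
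\end{lemma}

\begin{proof}
Let $H_\tau$ be a center-homotopy with $H_\tau=\alpha+v$ for $\tau\le0$ and $H_\tau=\beta+v$ for $\tau\ge1$. Choose $\delta\in(0,1)$ with $2\delta\|v\|<\min_\tau r(H_\tau)$. For $s\in[-1,2]$ put $y_s(\zeta)=2s\zeta-\zeta^2$. Then $y_s(0)=0$, and on $\T$ we have
\[
|y_s(\zeta)|\le5,\qquad |y_s(\zeta)-1|=2|s-\Re\zeta| .
\]
Define
\[
F_{s,\zeta}=H_{(s-\Re\zeta)/\delta}+\bigl(y_s(\zeta)-1\bigr)v .
\]
If $s-\Re\zeta\le0$, this disc is $\alpha+y_s(\zeta)v$. If $s-\Re\zeta\ge\delta$, it is $\beta+y_s(\zeta)v$. Otherwise it is within $2\delta\|v\|$ of some $H_\tau$. In each case it lies in $\sA(G)$.

Apply Lemma~\ref{lem:RH} with $h_s=p+y_sv$ and $E_{s,\zeta}=H_{(s-\Re\zeta)/\delta}-p-v$. Since $E_{-1,\zeta}=\alpha-p$ and $E_{2,\zeta}=\beta-p$, we obtain the middle relation in
\[
\alpha^{[N]}\sim\alpha^{[N]}+y_{-1}v\sim\beta^{[N]}+y_2v\sim\beta^{[N]}.
\]
The outer relations are given by line segments. By Lemma~\ref{lem:power}, $\alpha\sim\beta$.

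That $\pi$ is a local homeomorphism is \cite[Theorem 6]{LP}; here is the argument. Suppose $\varphi\sim\varphi'$, let $\psi$ be close to $\varphi'$, and put $v=\psi(0)-\varphi'(0)$. Then $\psi\sim\varphi'+v\sim\varphi+v$, by a segment and a small translation of the given homotopy. So the quotient map is open. The map $\pi$ is continuous and open because $\varphi\mapsto\varphi(0)$ is. It is injective on the image of the ball of radius $r(\varphi)$ about $\varphi$, with inverse $\varphi(0)+v\mapsto[\varphi+v]$.

Points of $R$ with different projections have disjoint neighborhoods. If $[\alpha]\ne[\beta]$ have the same projection, then by the first part $[\alpha+v]\ne[\beta+v]$ for all small $v$. Thus $R$ is Hausdorff. It is connected because $\sD$ is.
\end{proof}

\begin{lemma}\label{lem:psh}
The function $u(x)=\inf\{J(\varphi):[\varphi]=x\}$ is plurisubharmonic on $R$ (possibly identically $-\infty$), and $u\ge-\log d_R$.
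\end{lemma}

\begin{proof}
Let $\varphi\in\sD$ and $0<c<e^{-J(\varphi)}$. There is a polynomial $P$ with $P(0)=0$ and $\log c+\Re P<\log d_G\circ\varphi$ on $\T$. Then $\varphi(0)+v\mapsto[\varphi+e^Pv]$ is a continuous section of $\pi$ for $\|v\|<c$. So $d_R([\varphi])\ge c$, which proves the inequality.

Since $u([\varphi+v])\le J(\varphi+v)$, the function $u$ is upper semicontinuous. It remains to prove that, for $\alpha\in\sD$ and $\|v\|<r(\alpha)$,
\begin{equation}\label{eq:mean}
u([\alpha])\le\int_\T u([\alpha+\zeta v])\,d\sigma(\zeta).
\end{equation}
Let $\epsilon>0$, and let $g$ be a continuous function on $\T$ that is strictly larger than the integrand. For each $\zeta_0\in\T$ there is a center-homotopy from $\alpha+\zeta_0v$ to a disc at which $J<g(\zeta_0)$, and this homotopy can be translated slightly. By compactness, $\T$ is a union of finitely many nonoverlapping closed arcs $I_j$, with associated points $\zeta_j\in\T$ and center-homotopies $H^j_\tau$ starting at $\alpha+\zeta_jv$, such that
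\[
H^j_\tau+(\zeta-\zeta_j)v\in\sA(G),\qquad
J\bigl(H^j_1+(\zeta-\zeta_j)v\bigr)<g(\zeta)
\]
for $\zeta\in I_j$ and $\tau\in[0,1]$. The function $J$ is bounded on this compact family of discs.

Let $\chi\colon\T\to[0,1]$ be continuous and zero at the endpoints of the arcs. Put
\[
F_{s,\zeta}=H^j_{s\chi(\zeta)}+(\zeta-\zeta_j)v,\qquad \zeta\in I_j,\quad s\in[0,1].
\]
This family is continuous, its centers are $h_s(\zeta)=\alpha(0)+\zeta v$, and $F_{0,\zeta}=\alpha+\zeta v$. If $\chi=1$ off a set of small enough measure, then $\int J(F_{1,\zeta})\,d\sigma<\int g\,d\sigma+\epsilon$. Lemma~\ref{lem:RH} gives a center-homotopy $\psi_s$ with $\psi_0(\zeta)=\alpha(\zeta^N)+\zeta v$ and $J(\psi_1)<\int g\,d\sigma+2\epsilon$. By Lemma~\ref{lem:power}, $\psi_1\sim\psi_0\sim\alpha^{[N]}\sim\alpha$. Taking the infimum over $g$ and $\epsilon$ gives \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
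We show by the classical argument that $-\log d_R$ is plurisubharmonic. We may assume $d_R$ is finite, as otherwise $R=\C^n$. Let $\tilde h$ be an analytic disc in $R$, put $h=\pi\circ\tilde h$, and let $P$ be a polynomial with $|e^P|\le d_R\circ\tilde h$ on $\T$. We need the same inequality at $0$.

Fix $v$ with $\|v\|<1$, and let $h_t=h+te^Pv$. The boundaries of these discs lift to a continuous map $[0,1]\times\T\to R$ starting from $\tilde h|_\T$. On its compact image $u\le C$ for some $C$. As long as the whole discs $h_t$ lift, the maximum principle and Lemma~\ref{lem:psh} give $d_R\ge e^{-C}$ on the lifts. The lifting therefore proceeds to $t=1$ in steps of fixed length. So every segment from $h(0)$ of length less than $|e^{P(0)}|$ has a lift starting at $\tilde h(0)$. These lifts form a continuous section over the ball, and $d_R(\tilde h(0))\ge|e^{P(0)}|$. By Oka's theorem, $R$ is Stein.

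Given $f\in\sO(G)$, the function $\Lambda(\varphi)=\int_\T f\circ\varphi\,d\sigma$ is holomorphic on the connected open set $\sD\subset\sA$. It equals $f(\varphi(0))$ on the open set of discs contained in $G$. If $\psi\in\sA$ and $\psi(0)=0$, then the derivative of $\Lambda$ in the direction $\psi$ vanishes on that set, and hence on $\sD$. So $\Lambda$ is constant along center-homotopies and defines a function on $R$ extending $f$. This function is holomorphic because $v\mapsto\Lambda(\varphi+v)$ is.
\end{proof}

We can now prove the converse of the Kontinuit\"atssatz.

\begin{cor}\label{cor:trace}
Let $G\subset\C^n$ be open and $q\in G$. A path $\gamma$ from $q$ is traced from $G$ if and only if the germ at $q$ of every $f\in\sO(G)$ continues analytically along $\gamma$. A loop is traced by a closed family if and only if, in addition, every such germ returns to itself.
\end{cor}

\begin{proof}
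We may replace $G$ by its component containing $q$. If $\varphi_t$ traces $\gamma$, then $[\varphi_t]$ is a lift of $\gamma$ to $R$, and it is a loop if the family is closed. Theorem~\ref{thm:envelope} then gives the continuations.

Conversely, suppose that all the germs continue. If $\gamma$ had no lift starting at $q\in R$, its maximal lift would be defined on some $[0,t_0)$ and would have no cluster point as $t\to t_0$. Some function in $\sO(R)$ would be unbounded along it, and the restriction of that function to $G$ would not continue along $\gamma$. So there is a lift $\tilde\gamma$. If $\gamma$ is a loop and every germ returns to itself, then $\tilde\gamma(1)=q$ because $\sO(R)$ separates points.

Choose any disc $\beta$ in the class $\tilde\gamma(1)$, taking $\beta\equiv q$ in the last case. Near each $t_0$ we have $\tilde\gamma(t)=[\varphi+\gamma(t)-\gamma(t_0)]$, where $[\varphi]=\tilde\gamma(t_0)$. So $\tilde\gamma$ lifts to $\sD$ on each interval of a finite partition of $[0,1]$. Insert center-homotopies at the division points and at both ends. The result is a path $\psi_s$ in $\sD$ from $q$ to $\beta$ with $\psi_s(0)=\gamma(\lambda(s))$, where $\lambda\colon[0,1]\to[0,1]$ is continuous, nondecreasing, and onto. The map $\mu(s)=(1-\epsilon)\lambda(s)+\epsilon s$ is a homeomorphism of $[0,1]$. For small $\epsilon>0$, the formula
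\[
\varphi_{\mu(s)}=\psi_s+\gamma(\mu(s))-\gamma(\lambda(s))
\]
defines a path in $\sA(G)$ from $q$ to $\beta$ that traces $\gamma$.
\end{proof}

\section{Results on extension and approximation}\label{sec:results}

We use the standard fact that a continuous section of a local homeomorphism over a compact subset of $\C^n$ extends to a section over a neighborhood.

\begin{lemma}\label{lem:iter}
If $Y$ is a SADH iterate of $X$ at $q$, then the germ at $q$ of every $f\in\sO(X)$ is the germ of a function in $\sO(Y)$, and $Y\subset\SADH_q(X)$.
\end{lemma}

\begin{proof}
Suppose a germ at $q$ continues along every path of an admissible family $\sY$ with union $Y$. Continuation gives a continuous map from $\sY\times[0,1]$ to the sheaf of holomorphic germs. Increasing paths with the same image differ by a reparametrization, so this map is constant on the fibers of the evaluation map $\sY\times[0,1]\to Y$. By compactness it defines a continuous section over $Y$, and hence a function in $\sO(Y)$. This step is \cite[Lemma 4.6]{LNR}.

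Now let $X_1,\dots,X_k=Y$ be SADH iterates. By induction and Corollary~\ref{cor:trace}, the germ of each $f\in\sO(X)$ continues along the paths that form $X_j$ and extends to a neighborhood of $X_j$. By the converse direction of the corollary, those paths are traced from every neighborhood of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $M$ be any set. Corollary~\ref{cor:trace} gives (i$'$)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), use the family of radii of a smaller closed ball. The implication (iii)$\Rightarrow$(iv) is trivial, and Lemma~\ref{lem:iter} gives (iv)$\Rightarrow$(v).

For (v)$\Rightarrow$(i$'$) we follow \cite[Theorem 4.3]{LNR}. Let $B\subset\SADH_q(M)$ be an open ball centered at $q$, and let $f\in\sO(M)$. Let $B'\subset B$ be the largest concentric ball to which the germ of $f$ extends, and suppose $B'\neq B$. Each $p\in\partial B'$ is the endpoint of an increasing path along which $f$ continues, and that path stays in $B'$ until it reaches $p$. So the extension continues to $B'\cup B_p$ for some ball $B_p$ centered at $p$. When two such balls meet, their intersection is convex and meets $B'$. The extensions therefore patch, contradicting maximality.

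Now let $M$ be a submanifold that is generic at every CR point. Since germs are determined by their restrictions to $M$, (i) implies (i$'$). If (i$'$) holds, choose an open set $U$ with $q\in U\subset B$ and $U\cap M$ connected. The extension of each $f\in\sO(M)$ agrees with $f$ on $U\cap M$ by the identity theorem. As $\CR_H(M)=\sO(M)|_M$, we obtain (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Assume (i), and let $R$ be the envelope of the component of $G$ containing $K$. Every $F\in\sO(R)$ restricts to a member of $P(K)$, since we may extend it by zero to the other components of $G$. So it determines a function $\widehat F\in P(\widehat K)$. For $p\in\widehat K$, the map $F\mapsto\widehat F(p)$ is a continuous homomorphism, and hence it is evaluation at a point $\tau(p)\in R$. The coordinate functions show that $\pi(\tau(p))=p$, and the components of an embedding of $R$ show that $\tau$ is continuous. Also $\tau(q)=q$. Extend $\tau$ to a section over an open set $W\supset\widehat K$. Then the germ at $q$ of each $f\in\sO(G)$ extends to $W$, and Corollary~\ref{cor:trace} gives (ii).

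Assume (ii), and let $f\in\sO(G)$ with $G\supset X$. The hull of a connected compact set is connected, so we may take $W$ connected. Every path in $W$ from $q$ is the first half of a loop. By Corollary~\ref{cor:trace}, the germ of $f$ has a single-valued continuation $F\in\sO(W)$. Since $K$ is connected, $F=f$ on $K$. The Oka--Weil theorem gives $f|_K\in P(K)$.
\end{proof}

Fix positive integers $m_1,\dots,m_n$, and put $\delta_t(z)=(t^{m_1}z_1,\dots,t^{m_n}z_n)$. A nonempty set $X$ is \emph{weighted homogeneous} if $\delta_t(X)\subset X$ for $t\in[0,1]$. For compact sets of this kind, \cite[Lemma 4.11]{LNR} derives the iterated SADH condition from the presence of a Reinhardt domain in an iterated disc hull. The exact condition involves only the polynomial hull.

\begin{thm}\label{thm:homog}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ is compact and weighted homogeneous, then $\sO(X)|_X\subset P(X)$ and $\SADH_0(X)=\widehat X$.
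\item Let $M$ be a bounded weighted homogeneous submanifold that is generic at every CR point. Then $\CR_H(M)$ has the fixed-neighborhood approximation property at $0$. It has the fixed-neighborhood extension property at $0$ if and only if the polynomial hull of $\overline M$ is a neighborhood of $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The approximation is a version of the classical fact that star-shaped domains are Runge. Let $f\in\sO(G)$ with $G\supset X$. Choose a bounded convex open set $S\supset[0,1]$ in $\C$ with $\delta_t(X)\subset G$ for $t\in\overline S$. Let $\kappa\colon\D\to S$ be a Riemann map with $\kappa(0)=0$. For $z\in X$ expand
\[
f\bigl(\delta_{\kappa(\zeta)}(z)\bigr)=\sum_{k\ge0}P_k(z)\zeta^k .
\]
By the chain rule the $P_k$ are polynomials, and by Cauchy's estimates they are uniformly bounded on $X$. Setting $\zeta=\kappa^{-1}(1)$ gives $f|_X\in P(X)$.

The hull $\widehat X$ is weighted homogeneous. So for $p\in\widehat X\setminus\{0\}$, the increasing path $t\mapsto\delta_t(p)$ lies in $\widehat X$. By Theorem~\ref{thm:approx} with $K=X$, it is traced from every neighborhood of $X$. Thus $\widehat X\subset\SADH_0(X)$. The reverse inclusion follows from the maximum principle.

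(ii) For small $t>0$, the set $\delta_t(M)$ lies in a compact neighborhood of $0$ in $M$. It is open in $M$ by invariance of domain. So $K=\delta_t(\overline M)$ is a compact weighted homogeneous neighborhood of $0$ in $M$. Part (i) gives approximation on $K$, and also
\[
\delta_t\bigl(\widehat{\overline M}\bigr)=\widehat K=\SADH_0(K)\subset\SADH_0(M)\subset\widehat{\overline M}.
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Part (i) corrects the last assertion of \cite[Example 3.13]{LNR}, that $\SADH_0(\SADH_0(X'))\ne\SADH_0(X')$ for a certain compact cone $X'\subset\C^2\times[0,1]$. The third component of a disc attached to $X'$ is constant, but that of an approximately attached disc need not be nearly constant. It can map $\D$ onto a thin neighborhood of $[0,1]$. The statements there about exactly attached discs are not affected.
\end{remark}

\section{Large hulls that are stable under perturbation}\label{sec:stable}

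In this section $M\subset\C^m\times\C$ is given, for $z$ in a sufficiently small ball about $0$, by
\[
w=\rho(z)=A(z)+\overline{B(z)}+E(z).
\]
Here $A(z)=\sum a_{jk}z_j\bar z_k$ with $a_{jk}\in\C$, $B$ is a holomorphic quadratic form, and $E$ is $C^2$ and $o(\|z\|^2)$. Every $C^2$ submanifold of codimension two has this form in suitable coordinates at a CR singular point.

\begin{thm}\label{thm:stable}
Suppose that for every $\omega\in\T$ there is a $v\in\C^m$ with $A(v)=\omega$ and $|B(v)|<1/2$. Then $M$ satisfies the equivalent conditions of Theorem~\ref{thm:main} at the origin.
\end{thm}

The theorem applies to $w=\bar z_1z_2+E(z)$ for every $E$. When $B=0$ and $A\ne0$, its hypothesis cannot be weakened. Indeed, if $A$ omits $\omega$, then the functions $1/(w-\epsilon\omega)$, $\epsilon>0$, show that the conclusion fails for $E=0$.

\begin{proof}
Since $A\ne0$, the points where $\bar\partial\rho\ne0$ are dense in the small ball. So $M$ is generic at every CR point. We perturb the Bishop discs \cite{Bishop} of the elliptic slices $z\in\C v$.

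Fix $\omega$ and a corresponding $v$. The Hermitian form $h=\Im(\bar\omega A)$ takes both signs, and $h(v)=0$. We may assume $dh_v\ne0$: if $v$ is in the kernel of $h$, add to it a small null vector outside the kernel and rescale. Put $\rho_0=A+\overline B$ and $\beta=\omega B(v)$. For $\xi\in\C$,
\[
\bar\omega\rho_0(\xi v)=Q(\xi)-\beta\xi^2,\qquad\text{where } Q(\xi)=|\xi|^2+2\Re(\beta\xi^2).
\]
The form $Q$ is positive definite. From now on $\xi=\xi(\zeta)$ is a Riemann map of $\D$ onto the ellipse $\{Q<1\}$ with $\xi(0)=0$. It extends conformally across $\T$.

Let $\sH$ be the Sobolev space $W^{1,2}(\T,\C)$, regarded as a real Hilbert space. Let $\sH_+$ be the subspace of boundary values of analytic discs vanishing at $0$. For $r>0$ put $\rho_r(z)=r^{-2}\rho(rz)$, so that $\rho_r\to\rho_0$ in $C^2$ on compact sets. For parameters $r\ge0$, $a\in\C^m$, $b\in\C$, consider the equation
\begin{equation}\label{eq:bishop}
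\bar\omega\bigl(\rho_r(a+g)-b\bigr)-k=0,\qquad (g,k)\in\sH_+^m\times\sH_+ .
\end{equation}
At $(r,a,b)=(0,0,\omega)$ it has the solution $(g,k)=(\xi v,-\beta\xi^2)$. Nearby, the left side is $\sH$-valued, and both it and its derivative in $(g,k)$ are jointly continuous.

We claim that this derivative is onto at the given solution. Its range contains $\sH_+$. Differentiating $Q(\xi)=1$ along $\T$ shows that $\nu=\zeta\xi'Q_\xi(\xi)$ is real on $\T$, and $\nu$ has no zeros there. For $\theta\in\C+\sH_+$, the variation $\dot g=\zeta\xi'\theta v$ has image $2\nu\Re\theta$ modulo $\sH_+$. So the range contains all real-valued functions, and hence all functions with real mean. For $e\in\C^m$, the variation $\dot g=\xi e$ has image
\[
\bar\omega\,dA_v(e)\,|\xi|^2+\bar\omega\,\overline{dB_v(e)}\,\bar\xi^2 .
\]
The imaginary part of its mean is $dh_v(e)\int|\xi|^2d\sigma$, which is nonzero for some $e$. This proves the claim.

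By the implicit function theorem, \eqref{eq:bishop} has a solution depending continuously on $(r,a,b)$ near $(0,0,\omega)$. The discs $\bigl(r(a+g),r^2(b+\omega k)\bigr)$ are attached to $M$, have centers $(ra,r^2b)$, and equal $0$ when $r=0$. By compactness of $\T$, there is a $c>0$ such that all the paths
\[
[0,c]\ni r\mapsto(ra,r^2b),\qquad \|a\|\le c,\quad |b|=1,
\]
are traced by discs attached to $M$. They form an admissible family whose union contains
\[
\{z=0,\ |w|\le c^2\}\cup\{\|z\|\le c^2,\ |w|=c^2\}.
\]
By Lemma~\ref{lem:iter} and Hartogs' theorem, the germ at $0$ of every $f\in\sO(M)$ extends to $\{\|z\|<c^2,\ |w|<c^2\}$. This is condition (i$'$).
\end{proof}

\section{A real-algebraic manifold without fixed-neighborhood approximation}\label{sec:example}

In this section we construct a manifold whose attached discs, away from the CR singular set, occur only at a discrete sequence of heights. A smooth manifold with this behavior appears in \cite[Example 3.11]{LNR}, where the heights are the zeros of a flat function. Here they are the eigenvalues of a boundary value problem on an ellipse, which allows the equations to be polynomial.

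Fix $\lambda\in(0,1)$, and define the real-linear function $\ell=\ell(z_1)$ by $z_1=\ell+\lambda\bar\ell$. Put
\[
\psi=(\ell-\lambda\bar\ell)\bigl(|\ell|^4+z_1z_2\bigr),\qquad
\rho_1=|\ell|^2,\qquad \rho_2=\psi+|\ell|^2\bar\psi .
\]
Let $\Gamma\subset\C^4$ be the graph $w_1=\rho_1(z)$, $w_2=\rho_2(z)$.

\begin{thm}\label{thm:example}
Let $M$ be the part of $\Gamma$ where $|\ell|<1$ and $|z_2|<1$.
\begin{enumerate}[(i)]
\item $M$ is totally real and generic where $z_1\ne0$, and it is CR singular where $z_1=0$.
\item For every compact neighborhood $K$ of $0$ in $M$ there is an $f\in\sO(\overline M)$ with $f|_K\notin P(K)$. So $\CR_H(M)$ does not have the fixed-neighborhood approximation property at $0$.
\end{enumerate}
\end{thm}

\begin{proof}
The determinant of $(\partial\rho_j/\partial\bar z_k)$ is $(\partial\rho_1/\partial\bar z_1)\,|\ell|^2\,\overline{(\ell-\lambda\bar\ell)z_1}$, which vanishes exactly when $z_1=0$. This proves (i), in fact for all of $\Gamma$.

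For (ii), write $X=\overline M$ and
\[
s_k=\frac{2\lambda^k}{1+\lambda^{2k}},\qquad k\ge1 .
\]
These numbers decrease to $0$. The map $x=\zeta+\lambda/\zeta$ takes the annulus $\lambda<|\zeta|<1$ onto the interior $\sE$ of an ellipse, and it takes $\T$ onto $\partial\sE$. On $\Gamma\cap\{w_1=s\}$, $s>0$, we write $\ell=\sqrt s\,\zeta$ with $\zeta\in\T$, so that $z_1=\sqrt s\,x$. Functions $z_2=U(x)$, $w_2=V(x)$ on $\partial\sE$ then describe points of $\Gamma$ exactly when
\begin{equation}\label{eq:bvp}
V=\Psi+s\overline\Psi,\qquad\text{where }\Psi=\sqrt s\,(\zeta-\lambda/\zeta)\bigl(s^2+\sqrt s\,xU\bigr).
\end{equation}

\textbf{First step:} \emph{If $p\in\widehat X$, then $s=w_1(p)\in[0,1]$. If $s\notin\{0,s_1,s_2,\dots\}$, then $p\in X$.}

We use the method of Alexander and Wermer \cite{AW} for sets with convex fibers. Let $\mu$ be a probability measure on $X$ that represents evaluation of polynomials at $p$. Then $s=\int w_1\,d\mu\in[0,1]$ and $\int(w_1-s)^2d\mu=0$, so $\mu$ is carried by $\{w_1=s\}$. Assume $s\notin\{0,s_1,s_2,\dots\}$, and put $x_0=z_1(p)/\sqrt s=\int x\,d\mu\in\overline\sE$. If $x_0\in\partial\sE$, then by strict convexity $\mu$ is carried by $X\cap\{z_1=z_1(p)\}$. This set is convex because $\rho_2$ is real-affine in $z_2$, and so it contains $p$.

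Suppose instead that $x_0\in\sE$. The image $\nu$ of $\mu$ under $x$ is harmonic measure at $x_0$. Let $U,V\in L^\infty(\nu)$ be the conditional expectations of $z_2,w_2$ given $x$. They satisfy \eqref{eq:bvp} almost everywhere, since that relation is real-affine in $(U,V)$. Also $\int UP\,d\nu=\int VP\,d\nu=0$ for every polynomial $P$ with $P(x_0)=0$. Hence $U$ and $V$ are boundary values of bounded holomorphic functions on $\sE$.

On the annulus write $\Psi=\sum a_k\zeta^k$ and $V=\sum c_k\zeta^k$. The involution $\zeta\mapsto\lambda/\zeta$ preserves $V$ and changes the sign of $\Psi$. So $c_{-k}=\lambda^kc_k$ and $a_{-k}=-\lambda^ka_k$, and in particular $a_0=0$. By \eqref{eq:bvp}, $c_k=a_k+s\,\overline{a_{-k}}$ for all integers $k$. Combining these relations gives
\[
s(1+\lambda^{2k})\,\overline{a_k}=2\lambda^ka_k,\qquad k\ge1 .
\]
Since $s\ne s_k$, every $a_k$ vanishes. Then $s^2+\sqrt s\,xU\equiv0$ on $\sE$, which is false at $x=0$.

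\textbf{Second step:} \emph{For large odd $k$ there are discs $D_k\subset\{w_1=s_k\}$ attached to $M$. They tend uniformly to $0$, and each contains a point $p_k$ with $z_1(p_k)=0$.}

Put $s=s_k$, and let $T$ be the polynomial with
\[
T(\zeta+\lambda/\zeta)=\frac{\zeta^k-(\lambda/\zeta)^k}{\zeta-\lambda/\zeta}.
\]
Then $T(0)=(-\lambda)^{(k-1)/2}$, and $|T|\le2/(1-\lambda)$ on $\partial\sE$. Define a polynomial $U$ by $s^2+\sqrt s\,xU=s^2T/T(0)$. Since $s\le2\lambda^k$, we have $|U|\le Cs$ on $\partial\sE$ with $C$ independent of $k$. Now $\Psi=a(\zeta^k-\lambda^k\zeta^{-k})$ with $a$ real. Using $s-\lambda^k=\lambda^k(1-s\lambda^k)$, we find on $\T$ that
\[
\Psi+s\overline\Psi=a(1-s\lambda^k)\bigl(\zeta^k+(\lambda/\zeta)^k\bigr),
\]
which is a polynomial $V(x)$. Take $D_k$ to be the image of $\overline\sE$ under $x\mapsto(\sqrt s\,x,U(x),s,V(x))$, and take $p_k$ to be the image of $0$.

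\textbf{Third step:} \emph{For each such $k$ there is a pseudoconvex open set $\Omega\supset X$ with $p_k\notin\Omega$.}

Choose $\eta>0$ so that $[s_k-\eta,s_k+\eta]\subset(s_{k+1},s_{k-1})$. Put
\[
Z=\{|w_1-s_k|\le\eta\},\qquad d=|w_1-\rho_1|^2+|w_2-\rho_2|^2,
\]
and let $B$ be an open ball containing $\widehat X$. Since $\Gamma$ is totally real along $\Gamma\cap Z$, the Levi form of $d$ is positive definite there. So for some $\epsilon\in(0,s_k^2)$ it is positive definite on $\{d\le\epsilon\}\cap Z\cap\overline B$.

By the first step, $d=0$ on $\widehat X\cap\partial Z$. Being polynomially convex, $\widehat X$ has a pseudoconvex open neighborhood $W$ whose closure lies in $B$ and misses $\partial Z\cap\{d\ge\epsilon\}$. Define
\[
\Omega=W\setminus\bigl(Z\cap\{d\ge\epsilon\}\bigr).
\]
Then $X\subset\Omega$, and $p_k\notin\Omega$ because $d(p_k)\ge s_k^2$. Let $y\in\partial\Omega$. If $y\notin Z\cap\{d\ge\epsilon\}$, then $\Omega=W$ near $y$. Otherwise $y$ is interior to $Z$, so $\Omega=W\cap\{d<\epsilon\}$ near $y$. In that case $d(y)=\epsilon$, and $d$ is plurisubharmonic near $y$. Thus $\Omega$ is locally pseudoconvex, and hence pseudoconvex.

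To finish, let $K$ be given and choose $k$ so that the boundary of $D_k$ lies in $K$. Let $g_1,\dots,g_4$ be the coordinate functions centered at $p_k$. They have no common zero in $\Omega$, so $\sum g_jf_j=1$ for some $f_j\in\sO(\Omega)$. If every $f_j$ were in $P(K)$, there would be polynomials $P_j$ with $|1-\sum g_jP_j|<1$ on $K$. But $1-\sum g_jP_j$ equals $1$ at $p_k$, contradicting the maximum principle on $D_k$.
\end{proof}

\end{document}
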